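\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\xx{{\bf x}}\def\yy{{\bf y}}\def\kk{{\bf k}}\def\pp{{\bf p}}
\def\ch{{\mathsf c}}\def\sn{{\mathsf s}}\def\HH{{\mathsf H}}
\def\CC{{\mathcal C}}\def\DD{{\mathcal D}}\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}\def\LL{{\mathcal L}}\def\RR{{\mathcal R}}\def\UU{{\mathcal U}}
\def\St{{\rm St}}\def\sgn{\mathop{\rm sgn}}\def\diag{\mathop{\rm diag}}

\begin{document}

\title{Luttinger liquid relations for one-dimensional Fermi systems\\
up to the Mott and spin gap scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Luttinger liquid relations for weakly interacting spinning fermions
on a chain with no sign condition on the interaction, in a magnetic field, and
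uniformly as half filling is approached. We only exclude windows of width
$e^{-t/\lambda}$ around half filling and zero field, and the allowed range of $t$
is optimal. A window is absent when the corresponding scattering process is stable,
which yields a Luttinger liquid exactly at half filling. In the whole region the
susceptibility and Drude matrices determine the critical exponents, the response
functions and the low-lying spectrum.
\end{abstract}

\section{Main results}

The extended Hubbard chain in a magnetic field $b$ has Hamiltonian
\begin{equation}\label{H}
H=-\frac12\sum_{x,s}(a^+_{x,s}a^-_{x+1,s}+a^+_{x+1,s}a^-_{x,s})
+\sum_{x,s}(\bar\mu+sb)\,n_{x,s}+\lambda\sum_{x,y,s,s'}v_L(x-y)\,n_{x,s}n_{y,s'} .
\end{equation}
Here $x\in\mathbb Z/L\mathbb Z$, the spin is $s=\pm$ (also written
$\uparrow,\downarrow$), and $n_{x,s}=a^+_{x,s}a^-_{x,s}$. On $[-L/2,L/2)$ the
potential $v_L$ agrees with a fixed real, even, exponentially decaying function
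$v$. We take $\lambda>0$ and assume nothing on the sign of $v$.

For an operator $O$ localized near the origin and $\xx=(x,x_0)$, let $O_\xx$ be its
translate by $x$, evolved for the imaginary time $x_0$. We write
$\Omega_O(\xx)=\langle{\bf T}O_\xx O^\dagger\rangle_T$ for the truncated, time
ordered Gibbs expectation. Correlations and their Fourier transforms
$\hat F(\pp)=\int dx_0\sum_xe^{i\pp\xx}F(\xx)$, $\pp=(p,p_0)$, are understood in
the limit $L\to\infty$ followed by $\beta\to\infty$. With
\[
j_{x,s}=\tfrac1{2i}(a^+_{x+1,s}a^-_{x,s}-a^+_{x,s}a^-_{x+1,s}),\qquad
\tau_{x,s}=-\tfrac12(a^+_{x+1,s}a^-_{x,s}+a^+_{x,s}a^-_{x+1,s}),
\]
let $\hat\Omega_{ss'}$ and $\hat\Omega^j_{ss'}$ be the transforms of the truncated
correlations of $n_s,n_{s'}$ and of $j_s,j_{s'}$, and put
$\hat D_{ss'}=-\delta_{ss'}\langle\tau_{0,s}\rangle-\hat\Omega^j_{ss'}$. The
{\it susceptibility} and the {\it Drude weight} are the $2\times2$ matrices
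\begin{equation}\label{kD}
\kappa=\lim_{p\to0}\lim_{p_0\to0}\hat\Omega(\pp),\qquad
D=\lim_{p_0\to0}\lim_{p\to0}\hat D(\pp).
\end{equation}
Each spin density satisfies a continuity equation, so the Ward identities of
\cite[\S1]{BFM2} hold for each spin separately. If $\hat S_{s'}$ is the propagator
and $\hat G^O_{s'}$ is the vertex function of $O$ with two fermions of spin $s'$,
they give
\begin{gather}
-ip_0\hat G^{n_s}_{s'}(\pp,\kk)-i(1-e^{-ip})\hat G^{j_s}_{s'}(\pp,\kk)
=\delta_{ss'}[\hat S_s(\kk)-\hat S_s(\kk+\pp)],\label{WI1}\\
\hat\Omega(0,p_0)=0\quad(p_0\ne0),\qquad \hat D(p,0)=0\quad(p\neq0).\label{WI2}
\end{gather}

Haldane's conjecture \cite{Ha} says that $\kappa$ and $D$ determine the low energy
behavior. The relations for exponents and response functions were proved for spinless
fermions in \cite{BM1,BM2}. For the model \eqref{H}, Benfatto, Falco and Mastropietro
\cite{BFM1,BFM2} showed that the squared charge velocity is the ratio of the charge
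Drude weight to the charge susceptibility. They also showed that the exponents of the
propagator and of the charge, spin and Cooper densities obey
\begin{equation}\label{BFM}
\begin{gathered}
4\eta=K_\ch+K_\ch^{-1}-2,\qquad 2X_C=2X_S=K_\ch+1,\\
2X_{SC}=2X_{TC}=K_\ch^{-1}+1,\qquad 2\tilde X_{SC}=K_\ch+K_\ch^{-1}
\end{gathered}
\end{equation}
for some $K_\ch=1+O(\lambda)$. They assume $b=0$, $\bar\mu\ne0$ and
$\hat v(2\arccos\bar\mu)>0$, and the admissible $\lambda$ shrinks as $\bar\mu\to0$;
the estimate indicated in \cite{Ma} is a power of $|\bar\mu|$. The paper \cite{Ma}
also proves anomalous decay in a fixed field away from half filling. For multi-channel
systems the density and current responses were computed in \cite{MP,PSS}, under a
non-resonance condition on the Fermi momenta. These constructions do not control
umklapp scattering at half filling, and they are not uniform near the resonances. The
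behavior expected there comes from truncated flow equations \cite{So} and, for the
Hubbard model, from the Bethe ansatz \cite{Ov,FK}.

To describe the region that we cover, put
\[
m=(m_\ch,m_\sn)=(\bar\mu+2\lambda\hat v(0),\,b),\qquad
\bar p_s=\arccos(m_\ch+sm_\sn).
\]
Half filling is the line $m_\ch=0$, where $a^\pm_{x,s}\to(-1)^xa^\mp_{x,-s}$ is a
symmetry of the infinite chain. Spin rotations are a symmetry on the line $m_\sn=0$.
Fix a point $m^*$ with $|m^*_\ch|+|m^*_\sn|<1$, so that both bands are partially
filled, and let $p_*=\arccos(m^*_\ch+m^*_\sn)$, $v_F=\sin p_*$. The {\it channel}
$j\in\{\ch,\sn\}$ is {\it resonant} at $m^*$ if $m^*_j=0$. Let $T_j\in(0,\infty]$ be
the blow-up time of
\begin{equation}\label{KT}
\begin{gathered}
\dot{\bar x}_j=\bar y_j^2,\qquad \dot{\bar y}_j=\bar x_j\bar y_j,\\
\bar y_\ch(0)=\bar y_\sn(0)=-\bar x_\sn(0)=\frac{2\hat v(2p_*)}{\pi v_F},\qquad
\bar x_\ch(0)=\frac{4\hat v(0)-2\hat v(2p_*)}{\pi v_F}.
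\end{gathered}
\end{equation}
We call $\sn$ {\it stable} if $\hat v(2p_*)>0$. We call $\ch$ {\it stable} if
$\bar x_\ch(0)<-|\bar y_\ch(0)|$, that is, if $\hat v(0)<\min\{0,\hat v(2p_*)\}$.

Finally, for $N\in\mathbb Z^2$ with $|N_+|+|N_-|\le2$, let $\mathcal O_N$ be the span
of the linear or quadratic monomials in $a^\pm_{0,s},a^\pm_{1,s}$ which change the two
particle numbers by $N$. A {\it harmonic} of $N$ is a $J\in\mathbb Z^2$ such that the
four numbers $(N_s\pm J_s)/2$ lie in $\{0,\pm1\}$ and at most two of them are nonzero.

\begin{theorem}\label{th1}
Fix $v$ and $m^*$. For each channel which is resonant and not stable at $m^*$, fix a
finite $t_j\in(0,T_j)$. There are $\lambda_0>0$ and a neighborhood of $m^*$ with the
following property. Let $0<\lambda\le\lambda_0$, let $m$ be in this neighborhood, and
suppose that
\begin{equation}\label{window}
|m_j|\ge e^{-t_j/\lambda}
\end{equation}
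for those channels. Then $\kappa$ and $D$ exist and are positive matrices. The matrices
$\pi D$ and $(\pi\kappa)^{-1}$ both equal $\diag(\sin\bar p_s)+O(\lambda)$, uniformly
in $m$, so that the positive solution of
\[
K\kappa^{-1}K=\pi^2D
\]
is $K=1+O(\lambda)$. Moreover there are Fermi momenta $p_F=(p_+,p_-)$,
$p_s=\bar p_s+O(\lambda)$, such that:
\begin{enumerate}
\item The critical exponents are $X(0,0)=1$ and otherwise
\begin{equation}\label{X}
X(N,J)=\tfrac14\big(N\cdot K^{-1}N+J\cdot KJ\big).
\end{equation}
Precisely, for all $O\in\mathcal O_N$ outside finitely many proper subspaces and all
harmonics $J$ of $N$,
\begin{align}
\mathop{\rm osc}_{r\le|\pp|\le2r}\hat\Omega_O(J\cdot p_F+p,\,p_0)
&=r^{2X(N,J)-2+o(1)},& r&\to0,\label{exp1}\\
\max_{r\le|\xx|\le2r}|\Omega_O(\xx)|&=r^{-2\min_JX(N,J)+o(1)},& r&\to\infty,\label{exp2}
\end{align}
where ${\rm osc}$ is the diameter of the set of values. If $b=0$, this holds for
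$a^-_{0,s}$, $n_{0,\uparrow}\pm n_{0,\downarrow}$, $a^+_{0,\uparrow}a^-_{0,\downarrow}$,
$a^-_{0,\uparrow}a^-_{0,\downarrow}$ and $a^-_{0,s}a^-_{1,s}$.
\item As $\pp\to0$,
\begin{equation}\label{resp}
\hat\Omega(\pp)=p^2\big(p_0^2D^{-1}+p^2\kappa^{-1}\big)^{-1}+o(1),\qquad
\hat D(\pp)=p_0^2\big(p_0^2D^{-1}+p^2\kappa^{-1}\big)^{-1}+o(1).
\end{equation}
\item Let $v_1^2,v_2^2$ be the eigenvalues of $D\kappa^{-1}$ and $e_0$ the ground state
energy density. For every fixed $n$, as $L\to\infty$, the $n$-th eigenvalue of
$L(H-Le_0)$ differs by $o(1)$ from the $n$-th smallest of the numbers
\begin{equation}\label{spec}
\frac12\Big(N-\frac{Lp_F}\pi\Big)\cdot\kappa^{-1}\Big(N-\frac{Lp_F}\pi\Big)
+\frac{\pi^2}2J\cdot DJ+\sum_{i=1,2}2\pi v_i\Big(\sum_{k\in\mathbb Z\setminus0}|k|\,n_{i,k}-\frac1{12}\Big).
\end{equation}
Here $N,J\in\mathbb Z^2$ with $N_s+J_s$ odd, the $n_{i,k}$ are nonnegative integers, and
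multiplicities are counted.
\end{enumerate}
\end{theorem}

Let $K_\ch,K_\sn$ be the diagonal entries of $K$ in the basis $(1,\pm1)/\sqrt2$.

\begin{theorem}\label{th2}
Let $j$ be resonant. Suppose that $\lambda\to0$ and $m\to m^*$ inside the region of
Theorem \ref{th1}, with $\lambda\log|m_j|^{-1}\to t\in[0,\infty]$. Then
\begin{equation}\label{cross}
K_j=1-\tfrac12\lambda\,\bar x_j(t)+o(\lambda).
\end{equation}
In particular, if $T_j<\infty$, the uniform bound $K=1+O(\lambda)$, and with it
Theorem \ref{th1}, is false for $t_j=T_j$.
\end{theorem}

For $b=0$, spin symmetry makes $K$ diagonal in this basis. It also equates the
exponents $K_\ch+K_\sn$ and $K_\ch+K_\sn^{-1}$ of the longitudinal and transverse spin
densities. Hence $K_\sn=1$, and \eqref{X} reduces to \eqref{BFM}. Assume $b=0$ and
$\hat v(\pi)>0$. Then the theorems include the following cases.
\begin{itemize}
\item The value $\bar\mu=0$, excluded in \cite{BFM2}, is allowed whenever $\hat v(0)\ne0$.
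\item If $\hat v(0)<0$, the relations hold uniformly through half filling. Exactly at
half filling, $K_\ch=1+\frac2\pi\lambda\sqrt{\hat v(0)(\hat v(0)-\hat v(\pi))}+o(\lambda)$.
\item For the Hubbard interaction $U\sum_xn_{x,\uparrow}n_{x,\downarrow}$ with small
$U>0$, they hold down to $|m_\ch|=e^{-(\pi-\epsilon)/U}$, for any fixed $\epsilon>0$. The
Bethe ansatz gives a Mott gap of order $\sqrt Ue^{-\pi/U}$ \cite{Ov}.
\end{itemize}
Similarly, if $\hat v(2p_*)<0$, the field may be as small as $e^{-t/\lambda}$ for any
$t<\pi v_F/(2|\hat v(2p_*)|)$.

We prove nothing inside the windows, where a gap is expected if $T_j<\infty$. In the
borderline cases, in which $T_j=\infty$ but the channel is not stable, every finite
$t_j$ is allowed but the line $m_j=0$ is not covered. We do not study logarithmic
corrections.

The proof adapts the strategy of \cite{BFM2}, which compares the lattice model with an
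effective model and then uses \eqref{WI1}--\eqref{WI2}. The matching there requires
exponentially close flows, which umklapp scattering prevents. We use instead one
renormalization map on a Banach space, in the spirit of \cite{GMR}, in which the Fermi
points are running variables (\S\ref{sRG}). The effective model is needed only as a
formal power series, to identify the fixed points (\S\ref{sEff}). In \S\ref{sFlow} we
follow the lattice model through the crossovers, and in \S\ref{sProof} we show that
convergence to a fixed point, at any rate, implies the theorem.

\section{Renormalization Group Analysis}\label{sRG}

\subsection{Potentials and the determinant bound}

We use Grassmann fields $\psi^\pm_\alpha(\xx)$, $\xx\in\mathbb R^2$, with
$\alpha=(\omega,s)$, where $\omega=\pm$ distinguishes right and left movers. We put
$\rho_\alpha=\psi^+_\alpha\psi^-_\alpha$. A {\it potential} is a series
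$V=\sum_{l\ge1}\int V_l\,\psi(\xx_1)\cdots\psi(\xx_l)$ with antisymmetric kernels, not
necessarily translation invariant. Its norm is
\[
\|V\|_\varrho=\sum_l\varrho^l\sup_{\xx_1}\int d\xx_2\cdots d\xx_l\,
|V_l(\xx_1,\dots,\xx_l)|\,e^{\sqrt{\St}},
\]
where $\St$ is the length of the shortest tree joining the points and $|\cdot|$ is the
Euclidean norm in the labels. A term has {\it charge} $q\in\mathbb Z^4$ if $q_\alpha$ is
the number of its fields $\psi^+_\alpha$ minus the number of its fields $\psi^-_\alpha$.
It has {\it momentum} $\pp$ if a translation by $\yy$ multiplies its kernel by
$e^{i\pp\yy}$. It is {\it neutral} if both vanish.

Let $\EE^T$ be the truncated expectation over a field $\zeta$ of covariance $\CC$, and
let $\FF_\CC V=-\log\int P_\CC(d\zeta)e^{-V(\psi+\zeta)}$. We use the following standard
estimate \cite{Le,SW,GMR}; see also \cite[App.~A]{BFM2}.

\begin{lemma}\label{gram}
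Suppose that $|\det[(u_i\cdot u'_j)\CC(\xx_i-\yy_j)]_{i,j\le n}|\le G^{2n}$ for all $n$,
all points and all unit vectors $u_i,u'_j$. Put $|\CC|=\int|\CC(\xx)|e^{\sqrt{|\xx|}}d\xx$.
There is an absolute constant $c_0$ such that, for $\varrho\ge c_0(1+G)$,
\[
\tfrac1{n!}\|\EE^T(V^1,\dots,V^n)\|_{\varrho/c_0}\le c_0(c_0|\CC|)^{n-1}\prod_i\|V^i\|_\varrho,\qquad
\|\EE^T(V)-V\|_{\varrho/c_0}\le\frac{c_0G}\varrho\|V\|_\varrho .
\]
The same bounds hold for the constant term per unit volume, with additional external
legs, and on a torus without the weight.
\end{lemma}

Indeed, in the Brydges--Battle--Federbush formula a vertex with $l$ legs and $i$ tree
lines carries the factor $l!\,(\varrho'+G)^{l-i}/[(l-i)!(i-1)!]$, where
$\varrho'=\varrho/c_0$. Its sum over $i$ is at most $(\varrho'+G+2)^l$. By Gram's
inequality one may take $G^2=\|\hat\CC\|_1$. Hence, for small $V$, $\FF_\CC V$ is
analytic in $V$, and in $\CC$ for the norm $\|\hat\CC\|_1+|\CC|$.

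\subsection{The infrared step}

Fix radial functions $\chi,\hat\phi$ of Gevrey class $3/2$ with values in $[0,1]$. We
require $\chi=1$ for $|\kk|\le1$, $\chi=0$ for $|\kk|\ge2$, $\hat\phi=1$ for $|\kk|\le3$
and $\hat\phi=0$ for $|\kk|\ge4$. Compactly supported functions of this class have Fourier
transforms bounded by $Ce^{-c|\xx|^{2/3}}$. The scaling parameter $\gamma$ is large and
fixed, and $\|\cdot\|$ is the norm with $\varrho=\gamma^3$. Constants called $c_0$ do not
depend on $\gamma$, while $c,C$ may.

A {\it state} $(\xi,w,V)$ consists of Fermi points $\xi_\alpha\in\mathbb R$, velocities
$w_\alpha$ with $\omega w_\alpha$ in a fixed compact subset of $(0,\infty)$, and a small
even potential whose two-leg kernel is neutral. It stands for the integral of $e^{-V}$ with
covariance $(\chi/D_\alpha)(k-\xi_\alpha,k_0)$, where $D_\alpha(\kk)=-ik_0+w_\alpha k$. We
require invariance under the adjoint map, which conjugates the kernels, reflects time,
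exchanges $\psi^\pm$ and reverses their order. Multiplying $\psi^\pm_\alpha$ by
$e^{\pm i\xi'_\alpha x}$ preserves the norm and shifts the Fermi points. We call this a
{\it change of frame}. The frame is {\it centered} if $\xi=0$.

We define the step $\RR:(\xi,w,V)\mapsto(\xi',w',V')$ for $\xi=0$, and extend it by change
of frame. Let $\LL_\alpha(\kk)$ be the first order Taylor polynomial at $0$ of the two-leg
kernel, and write
\[
D_\alpha+\LL_\alpha=(1+z_\alpha)\,[-ik_0+w'_\alpha(k-\sigma_\alpha)] .
\]
The numbers $z,w',\sigma$ are real by the adjoint symmetry. Subtract from $V$ the quadratic
term with kernel $\hat\phi^2\LL_\alpha$ and move it into the measure, whose covariance
becomes $\chi/(D_\alpha+\chi\LL_\alpha)$. Then apply $\FF_\CC$ with
\[
\hat\CC_\alpha(\kk)=\frac{\chi(\kk)}{D_\alpha+\chi\LL_\alpha}
-\frac{\chi(\gamma(k-\sigma_\alpha),\gamma k_0)}{D_\alpha+\LL_\alpha}.
\]
This function vanishes near its possible pole, so $G\le c_0$ and $|\CC|\le C$. Drop the
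constant term and rescale by
$\psi_\alpha(\xx)=[\gamma(1+z_\alpha)]^{-1/2}\psi'_\alpha(\xx/\gamma)$. The new Fermi points
are $\xi'=\gamma(\xi+\sigma)$. Finally {\it smooth} the kernels with at most four legs, by
multiplying each leg in Fourier space by $\hat\phi$ centered at $\xi'_\alpha$. Smoothing does
not change the integral, since $\hat\phi=1$ on the support of the fields.

\begin{lemma}\label{power}
Rescaling and smoothing act as follows on a kernel with $l$ legs, written in the frame
centered at the new Fermi points.
\begin{enumerate}
\item[(a)] They multiply the norm by at most $c_0^l\gamma^{2-l/2}$, even if the result is
measured with $2\varrho$ and $e^{2\sqrt\St}$.
\item[(b)] If $l\le4$ and the rescaled momentum has modulus larger than $16$, the result is zero.
\item[(c)] If $l\le4$ and the integral over all arguments but one vanishes, one gains a factor
$\gamma^{-1}$. If the first moments vanish too, one gains $\gamma^{-2}$.
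\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a change of variables, and (b) follows from the support of $\hat\phi$. For (c),
expand $\prod_i\phi(\xx_i-\yy_i/\gamma)$ around $\yy_2=\dots=\yy_l=\yy_1$. The remainder of
order $r$ carries a factor $(\St/\gamma)^r$, and the weight absorbs $\St^r$.
\end{proof}

Lemmas \ref{gram} and \ref{power} have three consequences.

\smallskip\noindent(R1) For small $V$ the map $\RR$ is smooth, with derivatives bounded
uniformly in $\xi$. It commutes with translations (rescaled), with the phase rotations of the
four fields, and with permutations of the labels. It preserves invariance under parity, spin
rotations and particle-hole maps. A change of frame by $\xi$ multiplies a kernel of charge $q$,
with $q\cdot\xi=0$, by a phase whose $\xi$-derivatives are bounded by powers of $l\,\St$. By
(a), such terms of $V'$ depend smoothly on the frame. In particular $\RR$ followed by centering
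is smooth on neutral states.

\smallskip\noindent(R2) Take $\xi=0$. The {\it local part} of a translation invariant quartic
kernel is its value at zero momenta, and a {\it local monomial} is
$\int d\xx\prod_{i=1}^4(\phi*\psi_i)(\xx)$. The derivative of $V\mapsto V'$ at $V=0$ fixes the
local monomials, because $\hat\phi(\kk)\hat\phi(\kk/\gamma)=\hat\phi(\kk)$ and their tadpoles
vanish by oddness. On translation invariant potentials with zero local part it has norm at most
$c_0/\gamma$. This follows from (c) for $l=2,4$, from (a) for $l\ge6$, and from the second bound
of Lemma \ref{gram} for the contractions.

\smallskip\noindent(R3) For two states with potentials of small norm at most $\epsilon$,
\begin{equation}\label{lip}
|w'-\bar w'|+\|V'-\bar V'\|+|\sigma-\bar\sigma|
\le c_0\big(|w-\bar w|+\|V-\bar V\|\big)+C\epsilon|\xi-\bar\xi| .
\end{equation}
Indeed the derivative at $V=0$ is bounded by $c_0$, and $\RR(\xi,w,0)=(\gamma\xi,w,0)$.

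\subsection{The ultraviolet integration}\label{sUV}

Let $\delta$ be small, $|m-m^*|\le\delta^3$ and $\lambda\le\lambda_0(\delta)$. Constants
depending on $\delta$ are written $C_\delta$. Up to a constant and to terms exponentially small
in $L$, $H$ is the free Hamiltonian with dispersion $e_s(k)=\cos\bar p_s-\cos k$, plus the
interaction in \eqref{H} with $n_{x,s}-\frac12$ in place of $n_{x,s}$. By Wick's rule the
expansion of the trace is that of a Grassmann integral in which $n_{x,s}-\frac12$ becomes
$\psi^+\psi^-$ and the equal time propagator is the mean of its two limits.

Write $e_s(\omega\bar p_s+k)=w_\alpha k+r_\alpha(k)$ with $w_\alpha=\omega\sin\bar p_s$. From the
lattice propagator subtract, around each Fermi point, the function
\[
\frac{\chi(\kk/\delta)}{D_\alpha(\kk)+\chi(\kk/\delta)r_\alpha(k)} .
\]
The remainder $\CC$ vanishes near the Fermi points, and $|\CC|\le C_\delta$. The free lattice
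propagator satisfies the determinant hypothesis of Lemma \ref{gram} uniformly in $\beta$ and $L$
\cite{PS}. By the Laplace expansion, so does $\CC$. We integrate $\CC$, move $r_\alpha$ from the
measure to the potential, rescale momenta by $\delta$ and smooth all legs. This gives a state
$(\xi_0,w,V_0)$ with $\xi_{0,\alpha}=\omega\bar p_s/\delta$ and
\begin{equation}\label{V0}
V_0=V^{(2)}+\lambda V^{(4)}+O(C_\delta\lambda^2),\qquad\|V^{(2)}\|\le C\delta .
\end{equation}
Here $V^{(2)}$ is quadratic, and $V^{(4)}$ is the smoothed bare vertex. At finite $\beta,L$ the
remaining integral is finite dimensional. By analyticity in $\lambda$ it therefore represents the
trace itself.

We put $(\xi_n,w_n,V_n)=\RR^n(\xi_0,w,V_0)$ and call this frame the {\it lattice frame}. In it all
kernels are invariant under translations of the rescaled lattice. While $\|V_n\|\le C\delta$, the
momenta $\delta\gamma^{-n}\xi_n$ stay within $C\delta^2$ of $\omega\bar p_s$. Lemma \ref{power}(b)
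then keeps the two-leg kernels neutral.

\subsection{Finite volume and correlation functions}\label{sCorr}

Suppose that $\|V_n\|\le\epsilon$ for all $n$, with $\epsilon$ small. On a torus with $\beta\le L$ we
perform the same steps, using the polynomials $\LL_\alpha$ computed in the plane. Let
$\Lambda_n=\delta\gamma^{-n}\beta$. When $\Lambda_n\in[1,\gamma)$ we have $|k_0|\ge\pi/\gamma$, and
one application of Lemma \ref{gram} completes the integration. The next lemma is proved in
Appendix \ref{app}.

\begin{lemma}\label{torus}
For $\beta$ large and $\Lambda_n\ge1$, the $n$-th potential on the torus differs from the
periodization of $V_n$ by at most $C\epsilon\Lambda_n^{-3}$ in the norm without weight.
\end{lemma}

To obtain correlations we add sources multiplied by parameters $t_1,\dots,t_r$, with $t_i^2=0$ and
of the appropriate parity, and we keep the $\LL_\alpha$ unchanged. Let the sources be plane waves
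with momenta of sum zero. We call the momenta {\it non exceptional} if no proper partial sum equals
the total momentum of at most four fermions at the limiting Fermi points. Zero counts as such a
momentum, and in the lattice model equality is modulo the reciprocal lattice.

\begin{lemma}\label{corr}
At non exceptional momenta the truncated correlations converge locally uniformly as
$L\ge\beta\to\infty$. The limit is a series whose $n$-th term depends smoothly on the first $n$
states and is $O(\gamma^{-n/2})$.
\end{lemma}

\begin{proof}
Let $I$ be a proper nonempty subset of the sources. After a bounded number of steps, the coefficient
of $\prod_{i\in I}t_i$ has no kernel with $l\le4$, by Lemma \ref{power}(b). From then on the linear
part of its recursion has norm at most $c_0\gamma^{-1/2}+C\epsilon<1$. By induction on $|I|$ it stays
bounded. The coefficient of $t_1\cdots t_r$ grows at most like $(c_0\gamma)^n$. The constant produced
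at step $n$ contributes with a factor $\gamma^{-2n}$ per unit of original volume. The same bounds hold
on the torus, and each term converges by Appendix \ref{app}.
\end{proof}

For small momenta we first keep the source as an external field, and insert the plane waves at the
step where their momenta are of order one. Before that step the source legs may be smoothed. A source
coupled to an operator of degree $d\in\{1,2\}$ is given dimension $2-d/2$. In Lemma \ref{power}(a),
kernels with $l$ fermion legs and one or two sources then get the factors
\begin{equation}\label{src}
\gamma^{(d-l)/2}\qquad\text{and}\qquad\gamma^{d-2-l/2},
\end{equation}
respectively. One-source terms with $l=0$ do not affect truncated correlations and are dropped. For
$d=2$ we also remove at each step the zero momentum value of the two-source kernel with $l=0$. This
only adds a constant to the correlation. By (c), the only directions which are not contracted are then
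the local one-source monomials of degree $d$. A fermion source of small momentum does not couple to the
fields with covariance $\CC$, so it is just multiplied by $(1+z_\alpha)^{-1/2}$ at each step.

\section{The effective model and the fixed points}\label{sEff}

\subsection{Solution of the effective model}

Let $h$ be a symmetric $4\times4$ matrix with zero diagonal. On a torus, consider fermions with
propagators $1/D_\alpha$ and interaction $\frac12\sum\rho_\alpha\,h_{\alpha\alpha'}\chi(\pp)\,\rho_{\alpha'}$,
where $\pp$ is the transferred momentum. This is a multi-velocity version of the model of \cite{BFM2}
without backward scattering. We use it only as a {\it formal power series} in $h$, and all statements
about it hold coefficient by coefficient. Put
\[
\Sigma=\diag(\omega),\quad\DD=\diag(D_\alpha),\quad
\HH=\diag|w_\alpha|+\frac h{2\pi},\quad M(\pp)=-ip_0+p\,\Sigma\HH .
\]
Loops with three or more vertices converge absolutely. In the one-vertex loop we use the propagator
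$\chi/D_\alpha$. The two-vertex loop is summed first over $k_0$. The sum over $k$ then telescopes and
gives, for $\pp\ne0$, the free density correlation $\Pi=\frac p{2\pi}\Sigma\DD^{-1}$. The loop joining
two charged bilinear sources is needed only up to a constant.

The solution is classical \cite{DL,Fo}. Represent the interaction by a formal Gaussian field $A$ of
covariance $-h\chi$, and write $A_\alpha=A^0_\alpha+D_\alpha\varphi_\alpha$ with $A^0$ constant. The
propagator in the field $A$ is $e^{-\varphi_\alpha(\xx)+\varphi_\alpha(\yy)}$ times the one in the field
$A^0$. The $A(\xx)$-derivative of the loops with at least three vertices is the diagonal value of the
part of this propagator of order at least two. That part is continuous, and its $\varphi$-dependent terms
vanish on the diagonal. Hence the fermion determinant is $\exp(\frac12A\Pi A)$ in the nonzero modes, times
a function of $A^0$.

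Since $1+\Pi h=\DD^{-1}M$, the density correlation and the vertex function are, for $0<|\pp|\le1$,
\begin{equation}\label{RPA}
G(\pp)=\frac p{2\pi}M(\pp)^{-1}\Sigma,\qquad
\Gamma(\pp,\kk)=M(\pp)^{-1}\diag[S_\alpha(\kk)-S_\alpha(\kk+\pp)] .
\end{equation}
Here $S_\alpha$ is the propagator. The rows of $\Gamma$ label the density and its columns label the fermions.
The covariance $\Phi$ of $\varphi$ is compactly supported and smooth away from $0$. For $|\pp|\le1$ it is
\[
\Phi=\DD^{-1}hM^{-1}=\frac{2\pi}p\,\Sigma\,(\DD^{-1}-M^{-1}).
\]
On an antiperiodic square torus $A^0$ is of order $1/L$. It changes the propagator at fixed points by
$O(L^{-1}\log L)$ and disappears as $L\to\infty$. In this limit, the correlation of monomials with nonzero
charges $q_i$ is the free one times
\[
\exp\Big[-\sum_{i<j}q_i\cdot E(\xx_i-\xx_j)q_j\Big],\qquad
E(\xx)=\int\frac{d\pp}{(2\pi)^2}\,\Phi(\pp)(1-\cos\pp\xx).
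\]
Near $0$, $\Phi$ is homogeneous of degree $-2$, and $\int\frac{dp_0}{2\pi}M^{-1}=\frac12\sgn(p\Sigma\HH)$ as
a principal value. Therefore $E(\xx)=[1-\Sigma\sgn(\Sigma\HH)]\log|\xx|+E_1(\xx/|\xx|)+o(1)$. Define
\begin{equation}\label{Xq}
2X_q=q\cdot\Sigma\sgn(\Sigma\HH)\,q .
\end{equation}
By dominated convergence, the correlations at the points $r\xx_i$, multiplied by $\prod_ir^{X_{q_i}}$,
converge as distributions when $r\to\infty$. For two bilinears we use test functions vanishing at the origin,
which means convergence in Fourier space modulo constants.

Integrating the part $(1-\chi)/D_\alpha$ of the propagator and smoothing gives a neutral formal state
$(0,w,V^h)$. Each coefficient of $V^h$ is a finite sum of graphs. Their values are compactly supported Gevrey
functions of the external momenta, so their norms are finite. By Poisson summation their values on the torus
differ from these by $O(\beta^{-4})$. Under $\RR$, the Taylor coefficients in $h$ obey linear recursions whose
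homogeneous part is the free one and whose inhomogeneous part is polynomial in the lower coefficients. Thus the
bounds of \S\ref{sCorr} hold for each coefficient up to powers of $n$, and Lemma \ref{corr} applies.

\subsection{Vanishing of the beta function}

Write a centered neutral potential as $V=\sum_{\alpha<\alpha'}g_{\alpha\alpha'}\int\rho_\alpha\rho_{\alpha'}+I$,
where the first term consists of local monomials and $I$ has no local quartic part. Put $u=(w,g)$. The following
argument by contradiction goes back to \cite{BGPS}.

\begin{lemma}\label{fixed}
For every $u$ with $g$ small there is a unique small neutral fixed point $V(u)$ with these couplings. It has
$\sigma=0$ and is analytic in $u$.
\end{lemma}

\begin{proof}
First restrict to potentials invariant under $\psi(\xx)\to i\psi(-\xx)$. Their two-leg kernels are odd, so
$\sigma=0$ and $\RR$ is analytic. By (R2) the equation $I'=I$ has a unique small solution $I(u)=O(g^2)$. By (R1)
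and (R2) it is unique without the restriction too. Let $B(u)=u'-u=O(g^2)$ at this solution. We must show that $B=0$.

Suppose that $B_k=(B^w,B^g)$ is its lowest nonzero homogeneous part in $g$, and work modulo $h^{k+1}$. Along the
trajectory of $V^h$ the difference $I_n-I(u_n)$ is contracted, up to the term $O(g)B=0$. Hence it decays
geometrically, and
\begin{equation}\label{U}
u_n=U(w,h)+nB_k(w,h)+o(1),\qquad U(w,h)=(w,h)+O(h^2).
\end{equation}
The term $nB_k$ has top order, so it enters correlations as a first order perturbation of the free theory. Up to
convergent terms, the propagator of the $n$-th state is therefore $-nB^w_\alpha k/D_\alpha^2$. Its truncated
four-point function is, in the same sense, $\pm nB^g_{\alpha\alpha'}$ times four free propagators.

By the explicit solution, there are scalars $\zeta_{\alpha,n}=1+O(h)$ such that these functions converge after
multiplication by $\zeta_{\alpha,n}$ and by $\zeta_{\alpha,n}\zeta_{\alpha',n}$, respectively. The propagator shows
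that $\zeta_{\alpha,n}$ is bounded in orders below $k$. At order $k$, linear independence of $1/D_\alpha$ and
$k/D_\alpha^2$ gives $B^w=0$. The four-point function then gives $B^g=0$, a contradiction.
\end{proof}

By uniqueness, $V(u)$ has the discrete symmetries of $u$. In particular it is invariant under $\psi^+\leftrightarrow\psi^-$.

For a neutral state let $d=\|I-I(w,g)\|$. A step followed by centering multiplies $d$ by at most $1/2$ and moves $(w,g)$
by $O(d)$. The iterates thus converge to a fixed point, the {\it limit point} of the state, at distance $O(d)$. The limit
point is a $C^2$ function of the state, since the differentiated recursion has the same contracting part.

\subsection{Correlations at the fixed points}

Let $T_u$ be the step at $V(u)$ acting on translation invariant one-source kernels. By \S\ref{sCorr} and analytic
perturbation theory, in each charge sector $q$ it has a {\it slow space} $E_q$ with spectrum near $1$, parametrized by
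the local monomials of charge $q$. On an invariant complement its norm is at most $\gamma^{-1/2}$. For the charges
$q\ne0$ of linear and bilinear monomials $\dim E_q=1$, and $\dim E_0=4$.

For slow $e,e'$, take the one-source kernels $T_u^ne$, $T_u^ne'$ with $n\le0$, and solve the contracting recursion for
the two-source kernel from $n=-\infty$. Lemma \ref{corr} then defines a correlation $G_u(e,e';\pp)$. It also defines the
propagators and the vertex functions of $e\in E_0$. All these are analytic in $u$.

\begin{lemma}\label{fp}
There is an analytic real symmetric matrix $\HH(u)=\diag|w_\alpha|+g/2\pi+O(g^2)$ with the following properties. On $E_q$,
$q\neq0$, we have $T_u=\gamma^{d/2-X_q}$, with $X_q$ given by \eqref{Xq}. On $E_0$ we have $T_u=1$. There is a basis
$e_\alpha$ of $E_0$ in which \eqref{RPA} holds, the first identity up to an additive constant.
\end{lemma}

\begin{proof}
Now that $B=0$, the trajectory of $V^h$ converges geometrically to $V(U)$. A one-source kernel of the effective model
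therefore equals $T_U^ne$ up to a geometrically small error, where $e$ is slow and reduces to the bare monomial at $h=0$.
Correlations at momenta of order $\gamma^{-n}$ are those of $V(U)$ with these kernels, up to such errors.

Let $\mu_q=\mu_{-q}$ be the eigenvalue on $E_q$. The convergence stated after \eqref{Xq} shows that
$(\mu_q\gamma^{X_q-d/2})^{2n}$ converges to a series with constant term $1$. Hence $\mu_q=\gamma^{d/2-X_q}$. On $E_0$ the
vertex matrix is invertible, since at zero coupling it is $\diag[D_\alpha(\kk)D_\alpha(\kk+\pp)]^{-1}$. The second identity
in \eqref{RPA} holds at every scale. So $T_U^n$ converges on $E_0$, which forces $T_U=1$, and both identities pass to $V(U)$.

It remains to pass from formal series to functions. By \eqref{U}, an analytic function of $u$ whose composition with $U$
vanishes is zero, as one sees from its lowest order in $g$. Apply this first to
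$\diag[S_\alpha(\kk)-S_\alpha(\kk+\pp)]\,\Gamma^{-1}$, written in an analytic basis of $E_0$. It follows that this matrix is
independent of $\kk$ and linear in $\pp$. Choose the basis in which the coefficient of $-ip_0$ is $1$, and define
$\Sigma\HH(u)$ as the coefficient of $p$. Then $\HH(U)=\diag|w_\alpha|+h/2\pi$. Every other assertion is an analytic identity
which holds after composition with $U$.
\end{proof}

Since $\HH(u)$ is determined by the vertex identity, it inherits the discrete symmetries of $V(u)$.

\section{The flow of the lattice model}\label{sFlow}

Until \S\ref{sConv} we assume that $\|V_n\|\le C\delta$, and that the velocities have moved by $O(\delta)$, up to the step
under consideration.

\subsection{The distance from a resonance}

Umklapp and backward scattering are described by the monomials
\[
\UU_\ch=\psi^+_{+\uparrow}\psi^-_{-\uparrow}\psi^+_{+\downarrow}\psi^-_{-\downarrow},\qquad
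\UU_\sn=\psi^+_{+\uparrow}\psi^-_{-\uparrow}\psi^+_{-\downarrow}\psi^-_{+\downarrow},
\]
of charges $q^\ch_\alpha=\omega$ and $q^\sn_\alpha=\omega s$. In the centered frame their momenta are, up to a sign,
\[
\theta_{\ch,n}=q^\ch\cdot\xi_n-2\pi\gamma^n/\delta,\qquad\theta_{\sn,n}=q^\sn\cdot\xi_n .
\]
Note that $|\theta_{j,0}|$ is comparable to $|m_j|/\delta$. Let $G_\sn$ be the group of spin rotations and $G_\ch$ the group
generated by the particle-hole map. They act isometrically in the lattice frame. Let $\Delta_{j,n}$ be the distance of
$(w_n,V_n)$ from its $G_j$-average.

\begin{lemma}\label{growth}
$\theta_{j,n+1}=\gamma\theta_{j,n}(1+O(\delta))$ and $\Delta_{j,n}\le C\delta|\theta_{j,n}|$.
\end{lemma}

\begin{proof}
The initial state is $G_j$-invariant when $m_j=0$. It depends smoothly on $m$, and by \eqref{V0} the derivative of $(w,V_0)$
with respect to $\xi_0$ is $O(\delta)$. Hence $\Delta_{j,0}\le C\delta|\theta_{j,0}|$.

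Compare the $n$-th state with the one obtained by averaging $(w_n,V_n)$ and replacing $\xi_n$ by $\xi_n-\theta_{j,n}q^j/4$.
This state is $G_j$-invariant. So is its image, which therefore has $\theta_j=0$. By \eqref{lip},
\[
\Delta_{j,n+1}\le c_0\Delta_{j,n}+C\delta|\theta_{j,n}|,\qquad
|\theta_{j,n+1}-\gamma\theta_{j,n}|\le C(\Delta_{j,n}+\delta|\theta_{j,n}|).
\]
Since $\gamma>4c_0$, the claim follows by induction.
\end{proof}

We call the channel $j$ {\it open} while $|\theta_{j,n}|\le\delta$. At $n=0$ the open channels are exactly the resonant ones.
A resonant channel closes at a step $n_j\le\infty$ with
\begin{equation}\label{nj}
n_j\log\gamma=(1+O(\delta))\log|m_j|^{-1}+O(C_\delta).
\end{equation}
At most $C_\delta$ steps later its quartic terms vanish, by Lemma \ref{power}(b). We put
$\theta_n=\sum_{j\,\rm open}|\theta_{j,n}|$, so that $\sum_n\theta_n\le C\delta$.

\subsection{The flow equations}

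Let $u_n$ be the limit point of the neutral part of the $n$-th state, and $d_n$ its distance $d$ from the fixed points. For an
open channel $j$, take the component of $V_n$ with the charges and momenta of $\UU_j$ and $\UU_j^\dagger$. It is translation
invariant in the frame with Fermi points $\theta_{j,n}q^j/4$.

By (R2), the linearized step at $V(u)$ on translation invariant potentials of charge $q^j$ has a simple eigenvalue $\mu_j(u)$ near
$1$, and norm at most $1/4$ on an invariant complement. Normalize the eigenvector, together with its adjoint, to have local part
$\pi v_F(\UU_j+\UU_j^\dagger)$. Write the above component as $y_{j,n}$ times this vector at $u_n$, plus a remainder $f_{j,n}$ in
the complement. By parity and the adjoint symmetry, $\mu_j(u_n)$ and $y_{j,n}$ are real. For closed channels put $y_j=f_j=0$.

Let $W_n$ be the rest of the non-neutral part of $V_n$, and set
\[
Y_n=\sum_j(|y_{j,n}|+\|f_{j,n}\|),\qquad\varepsilon_n=Y_n+\|W_n\|,\qquad
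x_j(u)=-\frac1{2\pi v_F}\sum_{s,s'}q^j_{+s}q^j_{-s'}\,g_{+s,-s'} .
\]

\begin{lemma}\label{flow}
Let $R_n=C(d_n+\theta_n)Y_n+C\varepsilon_n(\|W_n\|+\varepsilon_n^2)$. Then
\begin{gather}
d_{n+1}\le\tfrac12d_n+C\varepsilon_n^2,\qquad|u_{n+1}-u_n|\le C\varepsilon_n^2,\label{f1}\\
|y_{j,n+1}-\mu_j(u_n)y_{j,n}|\le R_n,\qquad\|f_{j,n+1}\|\le\tfrac14\|f_{j,n}\|+R_n
\quad\text{while $j$ is open},\label{f2}\\
\|W_{n+1}\|\le\tfrac12\|W_n\|+C\varepsilon_n^2 .\label{f3}
\end{gather}
For at most $C_\delta$ values of $n$, \eqref{f3} is replaced by $\|W_{n+1}\|\le C\varepsilon_n$. Moreover, for resonant $j$,
\begin{gather}
\mu_j(u_n)=1+x_j(u_n)\log\gamma+O(\delta|g(u_n)|),\label{f4}\\
x_j(u_{n+1})-x_j(u_n)=y_{j,n}^2\log\gamma
+O\Big(\delta\varepsilon_n^2+\varepsilon_n\big(\|W_n\|+{\textstyle\sum_i}\|f_{i,n}\|\big)\Big).\label{f5}
\end{gather}
\end{lemma}

\begin{proof}
Expand $\RR$ around the neutral part. The linear term preserves charge and momentum sectors, which gives \eqref{f1}.

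In the frame of channel $j$, the neutral part is within $C(d_n+\theta_n)$ of $V(u_n)$, by (R1). The adjustment of the frame after
the step has size $O(\sigma)=O(d_n)$ and is orthogonal to $q^j$. No two of the charges $\pm q^\ch,\pm q^\sn$ add up to $q^j$, so
every quadratic term contains a factor $W_n$. The spectral projections move by $O(\varepsilon_n^2)$. This proves \eqref{f2}.

The lattice model conserves both particle numbers. Apart from the two channels, a non-neutral quartic term therefore has one of three forms.
It may transfer one fermion across the band, or it may have charge zero and a nonzero reciprocal lattice momentum. Both kinds are removed by
Lemma \ref{power}(b). Otherwise it transfers two fermions of the same spin. Then antisymmetry gives the gain (c), whatever its momentum.
Terms with $l\ge6$ are contracted by (a). This proves \eqref{f3}, except between the closing of a channel and the disappearance of its
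quartic terms.

The last two formulas are Taylor expansions around the free state with $w_\alpha=\omega v_F$ and $\theta_j=0$; note that $\mu_j=1$ whenever
$g=0$. To find the coefficients, start from local monomials and perform $n$ steps to second order. The local couplings are then given by one-loop
graphs with propagator $[\chi(\kk)-\chi(\gamma^n\kk)]/D_\alpha$. They differ from $g(u_n)$ and $\pi v_Fy_{j,n}$ by bounded second order terms,
while the latter change by the same amount at each step. So the increment per step is the coefficient of $n$ in these graphs.

With $\CC_\alpha(\xx)=[2\pi(v_Fx_0+i\omega x)]^{-1}$, the contractions are
\[
\rho_\alpha(\xx)\,\UU_j(0)\to q^j_\alpha\CC_\alpha(\xx)\,\UU_j,\qquad
\UU_j(\xx)\,\UU_j^\dagger(0)\to\prod_\alpha\big(\CC_\alpha(\xx)+q^j_\alpha\rho_\alpha\big).
\]
With the cutoffs, $\int\CC_\alpha\CC_{\alpha'}$ equals $n\log\gamma/(2\pi v_F)+O(1)$ for opposite chiralities, and is bounded for equal ones.
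Thus the term $-\frac12\EE^T(V,V)$ gives, per unit of $n\log\gamma$, the increments
\[
x_jy_j\ \text{ for }y_j,\qquad
-\frac{\pi v_F}2\sum_jq^j_{+s}q^j_{-s'}y_j^2\ \text{ for }g_{+s,-s'},
\]
in agreement with \cite{So}. The two matrices $q^j_{+s}q^j_{-s'}$ are orthogonal and have squared norm $4$. This gives \eqref{f4} and \eqref{f5}.
\end{proof}

The local parts of the bare vertex include $g_{+s,-s'}=2\lambda[\hat v(0)-\delta_{ss'}\hat v(2\bar p_s)]$, and $2\lambda[\hat v(2p_*)+O(\delta)]$
for each resonant $\UU_j$. The coupling $g$ of the limit point vanishes on quadratic potentials. At $\lambda=0$ all $\LL_\alpha$ vanish. Hence
\eqref{V0} gives $w(u_0)=\omega\sin\bar p_s+O(C_\delta\lambda)$, $|g(u_0)|+\|W_0\|\le C\lambda$, $d_0\le C\delta$ and, for resonant $j$,
\begin{equation}\label{init}
|x_j(u_0)-\lambda\bar x_j(0)|+|y_{j,0}-\lambda\bar y_j(0)|+\|f_{j,0}\|\le C\delta\lambda .
\end{equation}

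\subsection{Backward scattering near zero field}

A stable spin channel lies on the separatrix of \eqref{KT}, where \eqref{f4} is too crude. As in \cite{Ma,BFM1}, the missing information comes
from fixed points which are not spin symmetric.

\begin{lemma}\label{spin}
If the channel $\sn$ is stable, then while it is open $y_{\sn,n}>0$ and
\[
\mu_\sn(u_n)\le1-cy_{\sn,n}+C(d_n+\|f_{\sn,n}\|+\theta_n).
\]
\end{lemma}

\begin{proof}
Let $\tilde V_n$ be the part of $V_n$ which is not invariant under $\psi^\pm_\alpha\to e^{\pm i\omega s\vartheta}\psi^\pm_\alpha$. It contains
no term of charge $\pm q^\ch$. The step preserves invariance, so $\tilde V_{n+1}$ is the free linear image of $\tilde V_n$ up to
$O(\delta\|\tilde V_n\|)$. Let $\tilde f_n$ be what remains of $\tilde V_n$ after removing the eigenvector component. Then
\[
|y_{\sn,n+1}-y_{\sn,n}|\le C\delta(|y_{\sn,n}|+\|\tilde f_n\|),\qquad
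\|\tilde f_{n+1}\|\le\tfrac12\|\tilde f_n\|+C\delta|y_{\sn,n}| .
\]
The inequality $\|\tilde f_n\|<y_{\sn,n}$ holds at $n=0$ and is preserved. This proves positivity.

Let $\bar u$ be parity symmetric, with $w_{\omega s}$ independent of $s$ and $g_{+s,-s'}$ independent of $s,s'$. The equation $I'=I$ can be solved
among potentials invariant under independent $U(2)$ rotations of the two chiralities. By uniqueness $V(\bar u)$ has this symmetry.

Let $\dot V$ be the derivative of $V(u)$ at $\bar u$ in the direction $\dot g_{+s,-s'}=ss'$. It is odd under a spin flip of either chirality, so it
has no two-leg kernel. By Lemma \ref{fixed} it is therefore fixed by the linearized step with unchanged $\LL_\alpha$. This linear map commutes with spin
rotations. Rotating the third spin axis into the first gives a fixed vector whose component of charge $q^\sn$ has nonzero local part. Thus
$\mu_\sn(\bar u)=1$.

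For a spin symmetric potential, the local couplings of opposite chiralities satisfy $g_{+s,-s'}=g_2-g_1\delta_{ss'}$, where $g_1$ is the coefficient of
$\UU_\sn$. By Lemma \ref{growth}, $u_n$ is therefore obtained from some $\bar u$ by subtracting $\pi v_Fy_{\sn,n}\delta_{ss'}$ from $g_{+s,-s'}$, up to
$O(d_n+\|f_{\sn,n}\|+\theta_n)$. The derivative of $\mu_\sn$ with respect to $y_{\sn,n}$ along this segment is $-\log\gamma+O(\delta)$, by the computation
giving \eqref{f4}.
\end{proof}

\subsection{Convergence}\label{sConv}

\begin{lemma}\label{conv}
Assume \eqref{window}, with $\delta$ and then $\lambda$ small enough. Then $\|V_n\|\le C\delta$ for all $n$, and the centered states converge to a fixed point
$u_*$ with $g(u_*)=O(\lambda)$ and $w(u_*)=\omega\sin\bar p_s+O(\lambda)$.
\end{lemma}

\begin{proof}
For stable channels $\bar y_j(t)\to0$. If $\ch$ is stable, conservation of $\bar x_\ch^2-\bar y_\ch^2$ gives $\bar x_\ch(t)\le-c$ for all $t$. Fix a small
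$\epsilon>0$. Choose $t_*$, larger than all the $t_j+1$, such that $|\bar y_j(t_*)|\le\epsilon/4$ for the stable channels. Let
$n_*=\lceil t_*/(\lambda\log\gamma)\rceil$. The number $\delta$ is chosen after $t_*$.

{\it Steps $n\le n_*$.} By \eqref{window} and \eqref{nj}, a non-stable channel closes before $\lambda n\log\gamma$ reaches a fixed number smaller than $T_j$ and
$t_*$. Hence the solutions of \eqref{KT} are bounded while their channels are open. Let $A-1$ bound $\sum_j|\bar y_j|$ there. In this part constants may depend on
$A$ and $t_*$.

Suppose that $Y_n\le A\lambda$ up to some step. By \eqref{f3}, $\sum\|W_n\|\le C_\delta\lambda$. Hence $\sum\varepsilon_n^2\le C\lambda$, and \eqref{f1} gives
$\sum d_n\le C\delta$ and $|g(u_n)|\le C\lambda$. The bound on $d_n$ and the assumptions made at the start of this section are reproduced for $\lambda$ small.
It follows that $\sum R_n+\sum\|f_{j,n}\|\le C\delta\lambda$.

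Equations \eqref{f2}, \eqref{f4}, \eqref{f5} and \eqref{init} now say that $(x_j,y_j)/\lambda$ follows the Euler scheme for \eqref{KT} with step $\lambda\log\gamma$,
with errors of total size $O(\delta)$. By Gronwall's inequality, while $j$ is open,
\begin{equation}\label{euler}
(x_j(u_n),y_{j,n})=\lambda\,(\bar x_j,\bar y_j)(\lambda n\log\gamma)+O(\delta\lambda).
\end{equation}
This reproduces $Y_n\le A\lambda$. After a channel has closed, $x_j$ moves by $O(\delta\lambda)$ up to step $n_*$, by \eqref{f5}. At step $n_*$ only stable channels
can be open, and $Y_{n_*}\le\epsilon\lambda$.

{\it Steps $n\ge n_*$.} Suppose that
\begin{equation}\label{boot}
Y_n+c_1\sum_{n_*\le k<n}Y_k^2\le2\epsilon\lambda
\end{equation}
up to some step, where $c_1>0$ is a small constant independent of $\epsilon$ and $\delta$. Then again $\sum\|W_k\|\le C_\delta\lambda$ and $\sum d_k\le C\delta$. By
\eqref{f1}, $|u_n-u_{n_*}|\le C\epsilon\lambda$, with $C$ independent of $t_*$. So, if $\ch$ is open, $x_\ch(u_n)\le-c\lambda/2$, and \eqref{f4} gives
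$\mu_\ch\le1-c'\lambda\le1-c'|y_\ch|$. Together with Lemma \ref{spin} and \eqref{f2}, this yields
\[
Y_{n+1}\le Y_n-c_1Y_n^2+CY_n(d_n+\theta_n+\|W_n\|)+C\|W_n\|^2 .
\]
Here the contraction of $f_j$ absorbs the terms $|y_j|\|f_j\|$ and $\|f_j\|^2$, and closing a channel only decreases $Y$. Summing, the left side of \eqref{boot} at the
next step is at most $\epsilon\lambda(1+C\delta)+C_\delta\lambda^2<2\epsilon\lambda$. So \eqref{boot} holds for all $n$.

Consequently $\sum_n\varepsilon_n^2\le C\lambda$. By \eqref{f1}, $u_n$ converges and $d_n\to0$.
\end{proof}

The momenta $\delta\gamma^{-n}\xi_{n,\alpha}$ converge to limits $\omega p_s$. Comparing the neutral parts with the trajectory at $\lambda=0$ gives
$|\sigma_n|\le C_\delta\lambda c_0^n$, so $p_s=\bar p_s+O(\lambda)$. From now on we use the frame centered at these limits. In it
$\xi_n=-\sum_{k\ge n}\gamma^{n-k}\sigma_k$, which is $O(\delta)$ and tends to $0$, and $V_n\to V(u_*)$. By Lemma \ref{growth}, $p_+=p_-$ only if $m_\sn=0$, and
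$p_++p_-=\pi$ only if $m_\ch=0$.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sProof}

The matrix $\HH=\HH(u_*)$ is parity symmetric. In the variables $N_s=q_{+s}+q_{-s}$ and $J_s=q_{+s}-q_{-s}$ it is thus block diagonal, with positive blocks $\HH_N$ and
$\HH_J$, while $\Sigma$ exchanges $N$ and $J$. Put
\begin{equation}\label{ident}
\kappa=(\pi\HH_N)^{-1},\qquad D=\HH_J/\pi ;
\end{equation}
we show in \S\ref{sResp} that these are the matrices \eqref{kD}. Then $K\HH_NK=\HH_J$. The involution $(N,J)\mapsto(KJ,K^{-1}N)$ commutes with $\Sigma\HH$, and their product
has positive spectrum. So this involution is $\sgn(\Sigma\HH)$, and \eqref{Xq} becomes \eqref{X}.

\subsection{The critical exponents: proof of \eqref{exp1} and \eqref{exp2}}\label{sExp}

{\it Amplitudes.} Let $O\in\mathcal O_N$ have degree $d$. Pin the source at the origin, without smoothing its leg, and let $O_n$ be the resulting kernel. Let $Z_n$ be the vector
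of integrals of its $d$-leg kernels, with one entry for each monomial. The map $O\mapsto Z_0$ is bijective, because $e^{\pm i\bar p_sx}$ are independent on two sites.

The step on $O_n$ is within $O(\delta)$ of the free one, which fixes the local monomials and contracts the rest. By induction,
\begin{equation}\label{Z}
\|O_n-\text{local part}\|\le C\delta|Z_n|,\qquad|Z_{n+1}-Z_n|\le C\delta|Z_n| .
\end{equation}
Thus $O\mapsto Z_n$ and its inverse have norms at most $C(1+C\delta)^n$.

{\it One harmonic.} Fix $P=J\cdot p_F$, and let $Q$ be the set of charges of the harmonics of $N$ with momentum $P$ modulo $2\pi$. They all have the same exponent $X$. Indeed two such
harmonics are either opposite, or of the forms $(\pm2,0)$ and $(0,\pm2)$. The second case requires $m_\ch=0$ or $m_\sn=0$, and then symmetry gives
$K_{\uparrow\uparrow}=K_{\downarrow\downarrow}$.

Multiply the source by $e^{iPx}$ and smooth its leg, and call the result $\bar O_n$. For large $n$, by Lemma \ref{power}(b), its $d$-leg part is translation invariant with charges in
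$Q$. Its local part consists of the corresponding entries of $Z_n$. Since $V_n\to V(u_*)$, Lemma \ref{fp} and \eqref{src} show that, up to $o(\|\bar O_n\|)$, a step multiplies the
component in $\bigoplus_{q\in Q}E_q$ by $\gamma^{d/2-X}$ and contracts the rest by $\gamma^{-1/2}$.

If the slow component dominates at some late step, it continues to do so, and the ratio of the rest to it tends to zero. So there are two possibilities:
\begin{equation}\label{alt}
\|\bar O_n\|=O(\gamma^{-n/3}),\qquad\text{or}\qquad
\bar O_n=\|\bar O_n\|(e_n+o(1)),\quad\frac{\|\bar O_{n+1}\|}{\|\bar O_n\|}\to\gamma^{d/2-X},
\end{equation}
with $e_n$ slow and of norm one. The operators of the first kind form a linear subspace. It is proper by \eqref{Z}.

In the second case, the contracting recursion for the two-source kernel and Lemma \ref{corr} give
\begin{equation}\label{scal}
\hat\Omega_O\big((P,0)+\delta\gamma^{-n}\pp\big)=c_n+(\gamma^n/\delta)^{2-d}\,\|\bar O_n\|^2
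\big[G_{u_*}(e_n,e_n^\dagger;\pp)+o(1)\big],
\end{equation}
uniformly for $(4\gamma)^{-1}\le|\pp|\le\frac12$, with $c_n$ independent of $\pp$. At zero coupling $G(e,e^\dagger;\cdot)$ is real analytic away from $0$, and its inverse Fourier
transform is positive on the positive time axis. It is therefore not constant on any annulus. By compactness and continuity, the oscillation of the bracket on annuli of ratio $2$ is
bounded above and below. This proves \eqref{exp1}.

{\it Position space.} Pin two sources at $\bf0$ and $\xx$, and include both points in the weight. Let $n$ be the step at which their distance lies in $[1,\gamma)$. Before this step each
rescaling lowers the weight by a factor at least $e^{\sqrt\gamma/2}$, so the two-source kernel, including its constant term, is contracted. Afterwards its nonconstant part grows at most by
$c_0\gamma^{d-1}$ per step in the norm without weight, whereas the constants it produces count with a factor $\gamma^{-d}$ per step.

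The contributions thus decay geometrically on both sides of $n$. By \eqref{Z}, for large $\xx$, $(\gamma^n/\delta)^d\Omega_O(\xx)$ equals the free correlation of the local operator with
amplitudes $Z_n$, up to $O(\delta|Z_n|^2)$. This is at most $C|Z_n|^2$, and on the time axis at least $c|Z_n|^2$. If \eqref{alt} holds in its second form for every harmonic, then
$|Z_n|=\gamma^{n(d/2-\min X)+o(n)}$. This proves \eqref{exp2}.

{\it The case $b=0$.} Split all kernels into even and odd parts under $\psi_\alpha\to\omega\psi_\alpha$. The odd part of $V_n$ has no kernels with $l\le4$. It obeys a homogeneous estimate,
so its norm is at most $C_\delta\lambda\gamma^{-n/2}$. The even and odd parts of $O_n$ therefore obey the recursion behind \eqref{Z} separately, up to errors
$C_\delta\lambda\gamma^{-n/2}(1+C\delta)^n$. Each part which is present initially keeps the lower bound $c(1-C\delta)^n$.

For the operators listed in the theorem all entries of $Z_0$ are of order one. By parity and spin flip, entries in the same part have equal modulus. So the first alternative in \eqref{alt}
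never occurs.

\subsection{Susceptibility and Drude weight: proof of \eqref{resp} and \eqref{cross}}\label{sResp}

Apply \S\ref{sExp} to $n_s$ and $j_s$ with $P=0$. Let $Z^0_n$ and $Z^1_n$ be the $2\times4$ matrices of their slow components in the basis of Lemma \ref{fp}, and put
$\mathsf E_{s,(\omega,s')}=\delta_{ss'}$. Evaluate \eqref{WI1} at momenta of order $\delta\gamma^{-n}$. The field renormalization is the same on both sides, and Lemma \ref{fp} gives
\[
(-ip_0Z_n^0+pZ^1_n)M(\pp)^{-1}=\mathsf E+o(1+|Z^0_n|+|Z^1_n|).
\]
Taking $\pp$ on the two axes, we get $Z^0_n\to\mathsf E$ and $Z_n^1\to\mathsf E\Sigma\HH$.

Put $\mathsf R=(p_0^2D^{-1}+p^2\kappa^{-1})^{-1}$, with the matrices \eqref{ident}. Since $M^{-1}=(ip_0+p\Sigma\HH)(p_0^2+p^2(\Sigma\HH)^2)^{-1}$, the bilinear version of \eqref{scal}
reads
\begin{align*}
\hat\Omega(\delta\gamma^{-n}\pp)&=c_n+\frac p{2\pi}\mathsf EM^{-1}\Sigma\mathsf E^T+o(1)=c_n+p^2\mathsf R+o(1),\\
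\hat\Omega^j(\delta\gamma^{-n}\pp)&=c'_n+\frac p{2\pi}\mathsf E(\Sigma\HH)^2M^{-1}\Sigma\mathsf E^T+o(1)
=c'_n+D-p_0^2\mathsf R+o(1).
\end{align*}
The identities \eqref{WI2} determine the constants up to $o(1)$. This proves \eqref{resp} and identifies \eqref{ident} with \eqref{kD}. The bounds on $\kappa$ and $D$ follow from
Lemmas \ref{fp} and \ref{conv}.

In the limit of Theorem \ref{th2}, expanding $K\HH_NK=\HH_J$ gives $K_j=1-x_j(u_*)/2+o(\lambda)$. If $t<\infty$, choose $t_*>t+1$. By \eqref{nj}, \eqref{euler} and the bounds following it,
$x_j(u_*)/\lambda$ differs from $\bar x_j(\min\{t,t_*\})$ by $O(\delta)+O(\epsilon)+o(1)$. The matrix $K$ is defined by \eqref{kD}, so it does not depend on $\delta$, $\epsilon$ or $t_*$.
Let $\delta\to0$, and then $\epsilon\to0$ and $t_*\to\infty$. This gives \eqref{cross}. If $T_j<\infty$, then $\bar x_j(t)\to\infty$ as $t\uparrow T_j$, which proves the last assertion of
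Theorem \ref{th2}.

\subsection{The spectrum: proof of \eqref{spec}}

Finite size terms were extracted from a multiscale expansion for Ising models in \cite{GM}. Here we fix $\tau=\beta/L\in(0,1]$ and pass to a subsequence along which $Lp_s/2\pi$ converges
modulo $1$ to some $\nu_s$. For a centered state on the torus put
\[
\Xi=\log\int P(d\psi)\,e^{-V}+\sum_{\alpha,\kk}\chi(\kk)\log|D_\alpha(\kk)| .
\]
One step changes $\Xi$ by the constant term of $\FF_\CC$ and by the sum over $\alpha,\kk$ of
\[
\log|1+\chi\LL_\alpha/D_\alpha|+\chi\log|D_\alpha|
-(\chi\log|D'_\alpha|)\big(\gamma(k-\sigma_\alpha),\gamma k_0\big),
\]
where $D'_\alpha$ has velocity $w'_\alpha$. The singularities cancel, so this function is smooth. The same cancellation occurs in the ultraviolet step, since
\[
\log\frac{\cosh(\beta e/2)}{\cosh(\beta/2)}=\sum_{k_0}\log\frac{|-ik_0+e|}{|-ik_0+1|}.
\]
By Poisson summation and Lemma \ref{torus}, the $n$-th change is $\beta L$ times its density in the plane, plus $O(\Lambda_n^{-1})$. The densities are summable; call their sum $-e_0$.

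Up to $O(\gamma^{-i})$, only the last $i$ steps on the torus contribute to the finite size correction $\log{\rm Tr}\,e^{-\beta H}+\beta Le_0$. At the first of these steps the potential is within
$C\gamma^{-3i}+o(1)$ of the periodization of $V(u_*)$, and the volume is $O(\gamma^{2i})$. Letting $L\to\infty$ and then $i\to\infty$, we obtain
\[
\log{\rm Tr}\,e^{-\beta H}+\beta Le_0=F(u_*)+o(1).
\]
The function $F$ is a uniform limit of analytic functions of $u$. It depends only on the fixed point, on $\tau$ and $\nu$, and possibly on the last $\Lambda_n$. The same argument applies to the
effective model. So, as in Lemma \ref{fp}, we may compute $F$ there.

Let $\eta(t)=e^{-\pi t/12}\prod_{k\ge1}(1-e^{-2\pi tk})$. By Poisson summation, changing a cutoff away from $\kk=0$ changes the sums below only by a bulk term and $o(1)$. We may therefore cut off
the spatial momentum alone and sum first over the frequency. After removal of the bulk terms there are three factors.
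\begin{itemize}
\item By the Euler--Maclaurin formula and Jacobi's triple product, $\exp\sum_\kk\chi\log|D_\alpha|$ gives the chiral fermion partition function
$\eta(\tau|w_\alpha|)^{-1}\sum_{q_\alpha}e^{-\pi\tau|w_\alpha|q_\alpha^2}$, where $q_\alpha\in\mathbb Z+\frac12-\nu_s$.
\item The loops in the constant field $A^0$ are the cumulants of the charges $q_\alpha$ in this ensemble. Integrating $A^0$ inserts the factor $e^{-\tau q\cdot hq/2}$.
\item The other modes give $\prod_{\pp\ne0}\det(1+\chi\Pi h)^{-1/2}$, and $\det(1+\Pi h)=\det M/\det\DD$. Let $\tilde w_\alpha$ be the eigenvalues of $\Sigma\HH$. For each pair $\pm p$ the
product over $p_0$ is $\prod_\alpha\sinh(\beta|w_\alpha p|/2)/\sinh(\beta|\tilde w_\alpha p|/2)$. The product over $p$ then gives $\prod_\alpha\eta(\tau|w_\alpha|)/\eta(\tau|\tilde w_\alpha|)$.
\end{itemize}
Hence
\[
e^{F(u)}=\prod_\alpha\eta(\tau|\tilde w_\alpha|)^{-1}\sum_qe^{-\pi\tau\,q\cdot\HH(u)q}.
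\]
At $u_*$ the $\tilde w_\alpha$ are $\pm v_1,\pm v_2$. By \eqref{ident}, the right side is the sum of $e^{-\tau E}$ over the limits $E$ of the numbers \eqref{spec}. The Laplace transforms of the
eigenvalue counting measures of $L(H-Le_0)$ thus converge for $\tau\in(0,1]$. By the continuity theorem the measures converge. Their atoms have integer mass, so the eigenvalues are bounded below
and converge with multiplicity. In particular $e_0$ is the ground state energy density. Every sequence of sizes has a subsequence of the above kind, and this completes the proof of
Theorem \ref{th1}. \qed

\appendix
\section{Proof of Lemma \ref{torus}}\label{app}

We first compare one integration on the torus, applied to a periodized potential, with the periodization of the same integration in the plane. Use the tree formula behind Lemma \ref{gram}, and
unfold the tree lines and the vertices to the plane. The two expressions then differ only in their determinants, which contain the periodized covariance $\CC^T$ and $\CC$, respectively. Both
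determinants obey the same type of bound.

Configurations of total length larger than $\Lambda_n/8$ are suppressed by the weight, by a factor $e^{-\sqrt{\Lambda_n/8}}$. In the other configurations we may replace $\CC^T$ by
$\CC+(\CC^T-\CC)\chi(8\xx/\Lambda_n)$. The second term is a sum of images at distance at least $\Lambda_n/2$, so its Fourier transform has $L^1$ norm $O(\Lambda_n^{-4})$. Gram's inequality and
Cauchy's estimate in this direction bound the difference of the two integrations by $C\epsilon\Lambda_n^{-4}$. The same reasoning applies to constant terms, to source terms and, with $C_\delta$ in
place of $C\epsilon$, to the ultraviolet step.

Rescaling and smoothing commute with periodization. With $\LL_\alpha$ fixed, the step on the torus has Lipschitz constant at most $c_0\gamma$. The error $E_n$ therefore satisfies
\[
E_{n+1}\le c_0\gamma E_n+C\epsilon\Lambda_n^{-3},\qquad E_0\le\epsilon\Lambda_0^{-3}\quad\text{for large }\beta .
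\]
Since $\Lambda_{n+1}=\Lambda_n/\gamma$ and $\gamma^2>2c_0$, induction gives $E_n\le C\epsilon\Lambda_n^{-3}$. In particular the potentials on the torus remain small. \qed

\end{document}
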